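# Fibering manifolds by soft maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a map of a compact manifold of dimension at least $2n+3$ into a compact connected ANR is homotopic to a locally $n$-soft map if and only if its homotopy fiber has the homotopy type of a complex with finite $n$-skeleton. For $n=0$ this is Walsh's theorem on open maps. The proof rests on a version of Dranishnikov's resolution whose domain is any compact ANR with the disjoint $k$-disks property. In particular, the cube $I^{2n+3}$ admits an $n$-soft map onto the Hilbert cube, and $S^{2k+1}$ has a continuous decomposition into Menger compacta. We also show that Dranishnikov's resolution is not unique.

## 1. Introduction

Dranishnikov [Dr] constructed a $(k-1)$-soft map $d_k$ of the $k$-dimensional Menger compactum $\mu^k$ onto the Hilbert cube $Q$. Thus a map can raise dimension without bound and still behave like a fibration on all test spaces of dimension less than $k$. Finer properties of this *resolution* were found in [ARS] and [ACR]: it is $k$-conservatively soft, and it is a $\mathrm{UV}^{k-1}$-divider of a $k$-soft map. In these constructions the domain comes out of an inverse limit and is recognized afterwards. We ask which maps of a *prescribed* space, above all of a manifold, can be made soft.

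For the lowest degree of softness the answer is classical. The locally $0$-soft maps are the open maps. Walsh [W1, W2] proved that a map of a compact connected PL manifold of dimension at least $3$ into a compact connected ANR is homotopic to an open map if and only if the image of the fundamental group has finite index.

In higher degrees, the general results known to us control only the shape of the fibers. Chernavskii [Ce], extending a construction of Keldysh, found dimension-raising $\mathrm{UV}^{k-1}$-maps of cubes. Bestvina and Walsh showed that a $k$-connected map of a manifold of dimension at least $2k+1$ into a polyhedron is homotopic to a $\mathrm{UV}^{k-1}$-map. Bryant, Ferry and Mio [BFM] extended this to ENRs with the disjoint $k$-disks property. The fibers of such maps need not be locally connected or vary continuously.

At the other extreme, deforming a map to a bundle meets $K$-theoretic obstructions [Fa, CF]. Over the circle, Morse theory allows one to remove critical points of extreme indices under finiteness conditions [Fa, Lt]. We show that, for every target and every finite degree of softness, finiteness is the only obstruction. A space is *of type $F_n$* if it is homotopy equivalent to a CW complex with finite $n$-skeleton.

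**Theorem 1.1.** *Let $n\ge0$. Let $X$ be a nonempty compact ANR with the disjoint $(n+1)$-disks property, for instance a compact topological manifold of dimension at least $2n+3$. Let $Y$ be a compact connected ANR. A map $f\colon X\to Y$ is homotopic to a locally $n$-soft map if and only if its homotopy fiber is of type $F_n$. It is homotopic to an $n$-soft map if and only if the homotopy fiber is, in addition, $(n-1)$-connected.*

The dimension bound cannot be lowered to $2n+1$ (Proposition 8.1). We do not settle dimension $2n+2$. The first half of the proof frees Dranishnikov's resolution from the Menger compactum.

**Theorem 1.2.** *Let $k\ge1$, and let $X,Y$ be compact ANRs, where $X$ has the disjoint $k$-disks property. Every $k$-connected map $X\to Y$ is homotopic to, and every $\mathrm{UV}^{k-1}$-map $X\to Y$ is a uniform limit of, maps $g$ such that*

1. *$g$ is $k$-conservatively soft, and in particular $(k-1)$-soft;*
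2. *$g$ is a $\mathrm{UV}^{k-1}$-divider of a $k$-soft map;*
3. *$g^{-1}$ preserves $\mathrm{LC}^{k-1}$-compacta and $Z_k$-sets; and*
4. *$g$ is strongly $k$-universal with respect to compacta.*

The hypotheses are necessary: (4) implies the disjoint $k$-disks property, and (1) implies that $g$ is $\mathrm{UV}^{k-1}$. We record two consequences.

**Corollary 1.3.** *The cube $I^{2n+3}$ admits an $n$-soft map onto every compact AR. In the setting of Theorem 1.1, if $Y$ is simply connected, then every map $X\to Y$ is homotopic to a locally $n$-soft map. If $X$ and $Y$ are connected and aspherical and $f_*$ is onto on $\pi_1$, then $f$ is homotopic to a locally $n$-soft map exactly when $\ker f_*$ is a group of type $F_n$.*

**Corollary 1.4.** *For every $k\ge1$ there is an open $(k-1)$-soft map of $S^{2k+1}$ onto $Q$ all of whose fibers are homeomorphic to $\mu^k$.*

Several tools are borrowed. Section 4 combines Kozlowski's multivalued retraction, as used in [Dr], with Whitehead's cell trading. Section 5 stretches neighborhoods of skeleta in the manner of [Ce] and [BFM]. Section 6 uses broken paths as in Morse theory, and the cancellation in Section 7 is a form of the Eilenberg swindle. In the Epilogue we also answer Problem 8.2 of [ACR], on the uniqueness of $d_k$, in the negative.

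## 2. Preliminaries

Spaces are compact metric, except for fibrations, homotopy fibers, CW complexes and the cores of Section 4. Products carry the maximum metric. A map is *$j$-connected* if all its homotopy fibers are nonempty and $(j-1)$-connected. For $p\colon E\to Y$ we write $E_y=p^{-1}(y)$.

The map $p$ is *soft* for a pair $(Z,Z_0)$ if, for every $\psi\colon Z\to Y$, every lift of $\psi|Z_0$ extends to a lift of $\psi$. It is *locally soft* if such a lift extends over a neighborhood of $Z_0$. Taking all pairs with $\dim Z\le n$ gives *(locally) $n$-soft* maps. Taking only polyhedral pairs gives *polyhedrally $n$-soft* maps, and taking $Z_0=\emptyset$ gives *$n$-invertible* maps.

The fibers of $p$ are *equi-$\mathrm{LC}^{n-1}$* if for each $\varepsilon>0$ there is $\delta>0$ such that every singular $i$-sphere, $i<n$, of diameter less than $\delta$ in a fiber bounds a singular ball of diameter less than $\varepsilon$ in that fiber.

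**Theorem 2.1** (Michael [Mi]). *A map $p\colon E\to Y$ is locally $n$-soft if and only if it is open and its fibers are equi-$\mathrm{LC}^{n-1}$. It is $n$-soft if and only if, in addition, all fibers are nonempty and $(n-1)$-connected.*

*If $p$ is locally $n$-soft, then for each $\varepsilon>0$ there is $\delta>0$ with the following property. If $\dim Z\le n$, $\alpha\colon Z\to E$, and $\beta\colon Z\to Y$ is $\delta$-close to $p\alpha$ and equals $p\alpha$ on $Z_0$, then $\beta$ has a lift which is $\varepsilon$-close to $\alpha$ and equals $\alpha$ on $Z_0$.*

A pair $(Z,Z_0)$ with $\dim Z\le k$ is *$k$-conservative* if, for all $\psi\colon Z\to S^k$ and $\varphi\colon Z_0\to S^k$, some extension of $\varphi$ over $Z$ differs from $\psi$ at every point of $Z\setminus Z_0$. Since maps into $S^k$ extend, $(Z_1,Z_1\cap Z_0)$ is then $k$-conservative for each closed $Z_1\subset Z$. A map which is soft for all such pairs is *$k$-conservatively soft*. Such a map is $(k-1)$-soft, polyhedrally $k$-soft and $k$-invertible [ARS].

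A map $f$ with dense image is $\mathrm{UV}^{k-1}$ if each neighborhood $U$ of a point of the target contains a neighborhood $V$ of that point such that $f^{-1}(V)\subset f^{-1}(U)$ is trivial on $\pi_i$ for $i<k$. In Theorem 1.2, condition (2) means that $g$ is $k$-soft on a subset whose inclusion in $X$ is $\mathrm{UV}^{k-1}$. Condition (4) means that each map $\varphi$ of a compactum of dimension at most $k$ into $X$ is a limit of embeddings $\varphi'$ with $g\varphi'=g\varphi$.

A closed set is a *$Z_k$-set* if the maps of $I^k$ missing it are dense. A space has the *disjoint $k$-disks property* if any two maps of $I^k$ into it can be approximated by maps with disjoint images. The following is a standard Baire category argument (see [Be, §2.3]).

**Proposition 2.2.** *In an ANR with the disjoint $k$-disks property, every map of a polyhedron of dimension at most $k$ is a limit of embeddings onto $Z_k$-sets.*

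Call $q\colon X\to R$ a *$(k,\delta)$-map* if the following holds. Whenever $(P,P_0)$ is a polyhedral pair with $\dim P\le k$, and $\alpha_0\colon P_0\to X$ and $\beta\colon P\to R$ satisfy $q\alpha_0=\beta|P_0$, there is an extension $\alpha$ of $\alpha_0$ over $P$ with $\operatorname{dist}(q\alpha,\beta)<\delta$.

**Proposition 2.3.** *For maps between ANRs:*

(a) *A map is $\mathrm{UV}^{k-1}$ if and only if it is a $(k,\delta)$-map for all $\delta>0$. Cell-like maps have this property for all $k$.*

(b) *For each $\varepsilon>0$ there is $\delta>0$, depending only on the target, such that a map $\delta$-close to a $(k,\delta)$-map is a $(k,\varepsilon)$-map.*

(c) *If $q$ is a $(k,\delta)$-map and $q'$ is a $(k,\delta')$-map with $\delta'$ sufficiently small, then $qq'$ is a $(k,2\delta)$-map.*

For (a) see [La]. Part (b) is controlled homotopy extension, and (c) is immediate.

**Theorem 2.4** (Edwards, Chapman; see [Ch]). *If $X$ is an ANR, then $X\times Q\cong K\times Q$ for a polyhedron $K$. If $c$ is a cell-like map of ANRs, then $c\times\mathrm{id}_Q$ is a uniform limit of homeomorphisms.*

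In Sections 6 and 7 we use semialgebraic sets, so that all fiber products are polyhedra. We need the following facts [BCR, Br, DK].

- Compact semialgebraic pairs can be semialgebraically triangulated.
- Adjunction spaces of such pairs along semialgebraic maps are semialgebraic.
- A continuous map of compact semialgebraic sets which is semialgebraic on a closed semialgebraic subset is homotopic, relative to that subset, to a semialgebraic map.
- Every closed smooth manifold is diffeomorphic to a *Nash manifold*, that is, a smooth semialgebraic submanifold of a Euclidean space.

## 3. Basic properties of locally $n$-soft maps

Local $n$-softness is preserved by compositions and pullbacks. By Theorem 2.1 it is local in the domain. It also holds over $Y$ once it holds over each member of a finite closed cover of $Y$.

**Proposition 3.1.** *Let $B\subset C$ and $D$ be locally $n$-soft over $Y$, and let $h\colon B\to D$ be fiberwise. Then $D\cup_hC$ is locally $n$-soft over $Y$.*

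*Proof.* Only points $d\in D$ need attention, and there openness is inherited from $D$. Let $\alpha$ map $S^i$, $i<n$, into the fiber over $y$, very close to $d$. On the open set $O=\alpha^{-1}(C\setminus B)$ put $t(x)=\operatorname{dist}(\alpha(x),B)$, measured in $C$. This function is uniformly small and tends to $0$ at the frontier of $O$.

Triangulate $O$ so that the image of each simplex has diameter less than the minimum of $t$ on that simplex. Send each vertex $v$ to a point of $B_y$ nearest to $\alpha(v)$. Using the equi-$\mathrm{LC}^{n-1}$ property of $B$ and then of $C$, extend skeleton by skeleton to a map $\beta\colon O\to B_y$ and to a homotopy from $\alpha|O$ to $\beta$ in $C_y$.

Since $B\to Y$ is open, the track of $x$ has diameter at most $\omega(t(x))$. Here $\omega(t)\to0$ as $t\to0$, and $\omega$ does not depend on $\alpha$ or $y$. Hence the homotopy, read in $D\cup_hC$ and kept stationary off $O$, is continuous and small. It ends in $D_y$ near $d$, where the sphere contracts in a small set. $\square$

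**Proposition 3.2.** *Let $p\colon E\to Y$ be a locally $n$-soft map of ANRs. The inclusion of $E_y$ in the homotopy fiber over $y$ is $n$-connected. Consequently, if $Y$ is connected, a fiberwise map of $E$ into a Hurewicz fibration $\Pi\to Y$ is $n$-connected if and only if $E_y\to\Pi_y$ is $n$-connected for some, and then for every, $y$.*

*Proof.* A relative class in dimension $i\le n$ is given by $\alpha\colon(B^i,S^{i-1})\to(E,E_y)$ and a homotopy $H$ from $p\alpha$ to $y$, relative to $S^{i-1}$. For large $N$, Theorem 2.1 gives successive lifts $\alpha_j$ of $H_{j/N}$, starting with $\alpha$. Each is close to the preceding one and equals $\alpha$ on $S^{i-1}$.

Join consecutive lifts by small homotopies in $E$ relative to $S^{i-1}$. The resulting homotopy carries $\alpha$ into $E_y$. Its projection is close to $H$, hence homotopic to $H$ relative to $\partial(B^i\times I)$. So the class is trivial.

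The second assertion follows because the homotopy fibers of $E\to\Pi$ are those of the induced map from the homotopy fiber of $p$ to $\Pi_y$. $\square$

**Proposition 3.3.** *The homotopy fibers of a locally $n$-soft map of ANRs are of type $F_n$.*

*Proof.* Replace the homotopy fiber by a CW complex $F$. By 3.2 there is an $n$-connected map $E_y\to F$ with compact domain. Suppose that $j\le n$ and that $F^{(j-1)}$ is finite. Its inclusion in $F$ is homotopic to a map factoring through $E_y$. Let $G$ be a finite subcomplex containing $F^{(j-1)}$, this homotopy and the image of $E_y$.

A $j$-cell of $F$, together with the track of its boundary, is a singular ball whose boundary factors through $E_y$. It can therefore be deformed into the image of $E_y$ relative to its boundary. So every $j$-cell can be deformed into $G$, and $(F,G)$ is $j$-connected. Thus $F$ is equivalent to $G$ with cells of dimension greater than $j$ attached. Induction on $j$ completes the proof. $\square$

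## 4. Multivalued retractions and resolutions of $Q$-manifolds

**Definition 4.1.** A map $p\colon E\to Y$ belongs to the class $\mathcal D_k$ if

- (D1) $p$ is $k$-conservatively soft;
- (D2) $p$ is $k$-soft on a subset $C\subset E$, the *core*, whose complement is a countable union of $Z_k$-sets; and
- (D3) the preimage of each $\mathrm{LC}^{k-1}$-compactum is $\mathrm{LC}^{k-1}$.

By Baire's theorem, maps $I^k\to E$ can be approximated by maps into $C$. If $E$ is an ANR, this can be done relative to a subpolyhedron already mapped into $C$, so the inclusion of $C$ is $\mathrm{UV}^{k-1}$. Homeomorphisms and projections along $Q$ belong to $\mathcal D_k$.

**Proposition 4.2.** *Preimages of $Z_k$-sets under maps in $\mathcal D_k$ are $Z_k$-sets. The class $\mathcal D_k$ is closed under composition. If the bonding maps of an inverse sequence belong to $\mathcal D_k$, then so do the limit projections.*

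*Proof.* Let $B\subset Y$ be a $Z_k$-set and $\alpha\colon I^k\to C$. Choose maps $\beta_j\to p\alpha$ missing $B$. Softness of $p|C$ for the pair $(I^k\times\{0,1,\frac12,\dots\},\,I^k\times\{0\})$ gives lifts of the $\beta_j$ converging to $\alpha$. This proves the first assertion.

For a composition $pp'$ with cores $C,C'$, take the core $C'\cap p'^{-1}(C)$. The other two conditions are clear.

Let $E_\infty=\varprojlim E_j$. Softness for a given pair passes to the limit by successive lifting. This gives (D1), and shows that the limit of the cores of the maps $E_j\to E_0$ is $k$-soft over $E_0$. The complement of this limit is a countable union of preimages of $Z_k$-sets $B\subset E_i$.

Each such preimage is a $Z_k$-set. Indeed, project a singular $k$-disk to $E_j$ with $j$ large, move it slightly off the preimage of $B$, and lift it back by $k$-invertibility. The lift is close to the original because the fibers of $E_\infty\to E_j$ are small.

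For (D3), project a small sphere in the same way, contract it in $E_j$ within the preimage of the given compactum, and lift the contraction by polyhedral $k$-softness. $\square$

**Lemma 4.3.** *Let $W'$ be obtained from an ANR $W$ by attaching finitely many cells of dimension $j\ge k+1$. There are an ANR $V\supset W$, a cell-like retraction $c\colon V\to W$ and a map $\kappa\colon V\to W'$, equal to the identity on $W$, such that $\kappa\times\mathrm{id}_Q\in\mathcal D_k$. For each $v$, the points $\kappa(v)$ and $c(v)$ coincide or lie in one closed $j$-cell.*

*Proof.* The graph of Kozlowski's multivalued retraction of the ball onto its boundary is
$$D=\{(u,x)\in S^{j-1}\times B^j:\langle u,x\rangle\ge2|x|^2-1\}.$$
Its projection to $S^{j-1}$ is a ball bundle. Its projection $\kappa_0$ to $B^j$ is one-to-one over $\partial B^j$. The fiber of $\kappa_0$ is the whole sphere for $|x|\le\frac12$. Otherwise it is the complement of an open cap centered at $-x/|x|$.

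For $j\ge k+2$, the map $\kappa_0$ is $k$-soft by Theorem 2.1. For $j=k+1$ it is $k$-conservatively soft [ARS], and it is $k$-soft off the set $T=\{(u,-u/2)\}$ [ACR, Propositions 6.2 and 6.3]. The set $T$ is a $Z$-set, since it lies in the boundary of the manifold $D$.

Choose a concentric closed ball in the interior of each cell and replace it by $D$. This defines $V$ and $\kappa$. The bundle projections, followed by the radial retractions of the remaining collars, define $c$. The fibers of $c$ are contractible. Outside the interiors of the chosen balls, lifts through $\kappa$ are unique. Hence (D1) and (D2) for $\kappa\times\mathrm{id}_Q$ follow from the properties of $\kappa_0$.

It remains to check (D3) at the points of $T\times Q$ when $j=k+1$. Near such a point, the preimage of an $\mathrm{LC}^{k-1}$-compactum $L$ has the form
$$\{(\ell,w)\in L\times\mathbb R^k:|w|\ge r(\ell)\}.$$
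Here $r\ge0$ is continuous, and the point is $(\ell_0,0)$ with $r(\ell_0)=0$.

Extend a small singular sphere of dimension less than $k$ in this set to a small singular ball $(\ell,w)$ in $L\times\mathbb R^k$. By general position, we may assume that the interior zeros of $w$ are isolated. They accumulate only at boundary points where $w=0$, and at those points $r\ell=0$.

In disjoint tiny neighborhoods of the zeros, drag $\ell$ along short arcs so that $r\ell=0$ at every zero. The arcs can be chosen with diameters tending to $0$. Replacing $w$ by $w\cdot\max(1,r(\ell)/|w|)$, interpreted as $0$ at the zeros, gives the required small contraction. $\square$

**Theorem 4.4.** *Let $X,R$ be ANRs and let $\mathrm{pr}\colon X\times Q\to X$ be the projection.*

(a) *If $q\colon X\to R$ is $k$-connected, then $q\circ\mathrm{pr}$ is homotopic to a map in $\mathcal D_k$.*

(b) *For every $\varepsilon>0$ there is $\delta>0$, depending only on $R,k,\varepsilon$, such that, if $q$ is a $(k,\delta)$-map, then $q\circ\mathrm{pr}$ is $\varepsilon$-close to a map in $\mathcal D_k$.*

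*Proof.* We prove both parts together. All estimates refer to (b). There, *small* means bounded by a quantity which tends to $0$ with $\delta$ and does not depend on $X$ or $q$.

*Reduction to polyhedra.* Write $R\times Q=L\times Q$ and $X\times Q=K\times Q$ by Theorem 2.4. Absorb finitely many coordinates of $Q$ into $L$, before choosing $\delta$, so that the sets $\{l\}\times Q$ have diameter less than $\varepsilon/3$. Do the same with $K$, making the sets $\{x\}\times Q$ and their images under $q\times\mathrm{id}$ as small as we please.

The composition
$$K\times\{0\}\subset X\times Q\xrightarrow{q\times\mathrm{id}}R\times Q\to L$$
is $k$-connected in (a). In (b) it is a $(k,\delta')$-map with $\delta'$ small, by 2.3. Denote it again by $q$. It suffices to find a map $K\times Q\to L\times Q$ in $\mathcal D_k$ whose $L$-component is homotopic, respectively close, to $q\circ\mathrm{pr}$. By 2.3(b) we may assume that $q$ is simplicial for triangulations as fine as we wish.

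*Cell trading.* For $i=0,\dots,k+1$ we construct ANR pairs $(Z_i,W_i)$ and cell-like maps $g_i\colon Z_i\to L$ and $c_i\colon W_i\to K$ such that

1. $(Z_i,W_i)$ is a finite relative CW complex with cells of dimension at least $i$;
2. $g_i|W_i$ is homotopic, and close, to $qc_i$; and
3. the *size* $\sum_j\max_{\dim e=j}\operatorname{diam}g_i(\bar e)$ is small.

Let $Z_0$ be the mapping cylinder of $q$, with $W_0=K$, $c_0=\mathrm{id}$ and $g_0$ the collapse onto $L$. Condition (3) holds for fine enough triangulations.

Let $i\le k$, and let $\chi\colon B^i\to Z_i$ be the characteristic map of an $i$-cell. We claim that there is a map $\psi$ of $B^{i+1}$ into the relative $(i+1)$-skeleton, with $g_i\psi$ of small diameter, which equals $\chi$ on one hemisphere of $\partial B^{i+1}$ and restricts to a map $\alpha\colon B^i\to W_i$ on the other.

In (a) this holds because $(Z_i,W_i)$ is $k$-connected. In (b), condition (2) and 2.3 show that $\chi|\partial B^i$ extends to $\alpha\colon B^i\to W_i$ with $g_i\alpha$ close to $g_i\chi$. The image of the sphere $\chi\cup\alpha$ bounds a small ball in $L$. Since $g_i$ is cell-like, the sphere itself bounds a ball with small $g_i$-image. Cellular approximation changes this image by at most the size. This proves the claim.

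For each $i$-cell, attach an $(i+2)$-ball to $Z_i$ by $\psi$, along one hemisphere of its boundary. Call the result $Z_{i+1}$. Projecting the balls onto these hemispheres gives a retraction $Z_{i+1}\to Z_i$ whose fibers are cones. Compose it with $g_i$ to obtain $g_{i+1}$.

Let $W_{i+1}$ be the union of $W_i$, the $i$-cells and the free hemispheres. An $i$-cell together with its free hemisphere is an $(i+1)$-ball attached to $W_i$ by $\alpha$ along half of its boundary. So there is likewise a cell-like retraction $W_{i+1}\to W_i$, which we compose with $c_i$ to obtain $c_{i+1}$. The remaining cells are the old cells of dimension greater than $i$ and the new $(i+2)$-cells. Conditions (1)–(3) persist.

*Removing the cells.* Put $(Z,W)=(Z_{k+1},W_{k+1})$, and let $Z^j$ be the relative skeleta, so that $Z^k=W$. Apply Lemma 4.3 to $Z^{j-1}\subset Z^j$, and approximate $c\times\mathrm{id}$ by a homeomorphism $h$. Then
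$$(\kappa\times\mathrm{id})h^{-1}\colon Z^{j-1}\times Q\to Z^j\times Q$$
belongs to $\mathcal D_k$ and is homotopic to the inclusion. Measured in $L$, it moves points by at most the largest diameter of a $j$-cell, plus an error as small as we like.

Compose these maps, and identify $W\times Q$ with $K\times Q$ and $Z\times Q$ with $L\times Q$ by homeomorphisms close to $c_{k+1}\times\mathrm{id}$ and $g_{k+1}\times\mathrm{id}$. By (2) and (3), this is the required map. $\square$

## 5. Passage to the inverse limit. Proof of Theorem 1.2

**Lemma 5.1.** *Let $X$ be an ANR with the disjoint $k$-disks property. For each $\delta>0$ there is $\lambda\colon X\to Q$ such that $(\mathrm{id},\lambda)\colon X\to X\times Q$ is a $(k,\delta)$-map.*

*Proof.* It suffices to find such maps $X\to X\times I$. Indeed, their products with the identity of a cube are again $(k,\delta)$-maps. By 2.3(c) we can then add coordinates one at a time, choosing the last one first. Finally, $X\times I^a\subset X\times Q$ is a $(k,\delta)$-map for large $a$.

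Fix $N>3/\delta$ and a number $\eta>0$ much smaller than $\delta$. By Theorem 2.4, some polyhedron admits a $(k,\eta')$-map to $X$ with $\eta'$ as small as we please. Restrict this map to a fine $k$-skeleton and apply 2.2 and 2.3(b). We obtain a polyhedron $A\subset X$ which is a $Z_k$-set and whose inclusion is a $(k,\eta)$-map.

Let $r$ retract a neighborhood of $A$ onto $A$. Regard $X$ as a neighborhood retract of $Q$. For close points $x,x'\in X$, let $[x,x']$ be the path obtained by retracting the segment between them.

Choose $\rho_0<\eta$ so that $r$ is defined, and moves points less than $\eta$, on the $\rho_0$-neighborhood of $A$. Then choose successively $\rho_{i+1}\le\rho_i/4$, for $i<N$, such that

(i) if $\operatorname{dist}(x,A)\le\rho_{i+1}$, then $[x,r(x)]$ stays at distance less than $\rho_i$ from $A$; and

(ii) every map $\alpha\colon P\to X$ of a polyhedron of dimension at most $k$ admits a $\rho_i$-homotopy, stationary where $\operatorname{dist}(\alpha,A)\ge\rho_i$, to a map staying at distance at least $\rho_{i+1}$ from $A$.

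To obtain (ii), use a fine domination of $X$ by a polyhedron, and move the $k$-skeleton of that polyhedron off $A$. This deforms every $\alpha$, by a $\rho_i/4$-homotopy, off one fixed neighborhood of $A$. Cut the homotopy off as $\operatorname{dist}(\alpha,A)$ grows from $\rho_i/2$ to $\rho_i$.

Let $\Lambda\colon X\to[0,N]$ be the function of $\operatorname{dist}(x,A)$ which equals $i$ at $\rho_i$, is linear between these values, and is constant beyond them. We show that $\lambda=\Lambda/N$ works. Let $\beta\colon P\to X$ and $\tau\colon P\to[0,N]$ satisfy $\tau=\Lambda\beta$ on $P_0$. We must move $\beta$ slightly, relative to $P_0$, to a map $\alpha$ with $|\Lambda\alpha-\tau|<3$.

*Raising the level.* Choose a subpolyhedron $P_1\subset P_0$ which contains $P_0\cap\{\tau\ge2\}$ and on which $\tau\ge1$. By the choice of $A$ and homotopy extension, $r\beta|P_1$ extends to a map $\gamma\colon P\to A$ close to $\beta$.

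Let $O$ be the open set of points $x$ such that either $\tau(x)<2$, or $\Lambda>\tau(x)-2$ on the whole path $[\beta(x),\gamma(x)]$. By (i), $O$ contains $P_0$. Move $\beta$ along these paths, not at all on $P_0$ and all the way outside $O$. The resulting map $\alpha$ satisfies $\Lambda\alpha>\tau-2$.

*Lowering the level.* For $i=1,\dots,N-1$ in turn, apply (ii) to the current map. Use the full homotopy on $\{\tau\le i-1\}$, and cut it off so that it is stationary on $\{\tau\ge i\}$.

A point moved at step $i$ has $\tau<i<\Lambda\alpha$, so it is not in $P_0$. It remains within $2\rho_i$ of $A$, so afterwards $\Lambda\alpha\ge i-1>\tau-1$. After step $i$ we have $\Lambda\alpha\le i+1$ on $\{\tau\le i-1\}$, and these points never move again. Hence in the end $\tau-2<\Lambda\alpha<\tau+3$. The total displacement in this stage is less than $\eta$. $\square$

*Proof of Theorem 1.2.* Let $f\colon X\to Y$ be the given map, and fix $\varepsilon>0$. Put $R_0=Y$ and $R_i=X\times Q$ for $i\ge1$. By Theorem 4.4, choose $p_0\colon R_1\to R_0$ in $\mathcal D_k$ homotopic, respectively $\varepsilon$-close, to $f\circ\mathrm{pr}$.

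Suppose that $p_0,\dots,p_{i-1}$ are chosen, and write $\pi^i_j\colon R_i\to R_j$ for their compositions. Choose $\varepsilon_i$ so that each $\pi^i_j$, $j\le i$, takes $\varepsilon_i$-close points to $2^{-i}\varepsilon$-close points. Let $\delta_i\le\varepsilon_i$ be given by 4.4(b) for $R_i$ and $\varepsilon_i$. By Lemma 5.1 there is a $(k,\delta_i)$-map $q_i=(\mathrm{id},\lambda_i)\colon X\to R_i$.

Choose $p_i\colon R_{i+1}\to R_i$ in $\mathcal D_k$ which is $\varepsilon_i$-close to $q_i\circ\mathrm{pr}$. Using $Q\cong Q\times Q$, we may arrange that $p_i$ factors through the projection $(X\times Q)\times Q\to X\times Q$.

Since $\mathrm{pr}\circ q_{i+1}=\mathrm{id}$, the map $p_iq_{i+1}$ is $\varepsilon_i$-close to $q_i$. Hence the limits $h_j=\lim_i\pi^i_jq_i$ exist and define a map $h\colon X\to R_\infty=\varprojlim R_i$.

For $j\ge1$, the $X$-component of $h_j$ is $2^{1-j}\varepsilon$-close to the identity. So $h$ is injective. The image of $q_i$ is $\delta_i$-dense and the bonding maps are onto. So each $h_j$ is onto, and therefore so is $h$. Thus $h$ is a homeomorphism.

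By 4.2, the map $g=h_0$ belongs to $\mathcal D_k$ and satisfies (1)–(3). It is $\varepsilon$-close to $p_0q_1$, which is homotopic, respectively $\varepsilon$-close, to $f$. As $\varepsilon$ is arbitrary, this gives the required homotopy or approximation.

For (4), let $\varphi\colon Z\to R_\infty$ with $\dim Z\le k$, and take $i$ large. In the projection of $\varphi$ to $R_{i+1}=(X\times Q)\times Q$, replace the last coordinate by an embedding. Lift the result to $R_\infty$ by $k$-invertibility. We obtain an embedding with the same projection to $R_i$ as $\varphi$. $\square$

*Proof of Corollary 1.4.* Every map $S^{2k+1}\to Q$ is $k$-connected, so Theorem 1.2 gives a map $g$ with properties (1)–(4). Points are $Z$-sets in $Q$. Hence each fiber is a $Z_k$-set in $S^{2k+1}$, and has dimension at most $k$ by Alexander duality.

Each fiber is $(k-1)$-connected by (1) and $\mathrm{LC}^{k-1}$ by (3). By (4) it contains a $k$-disk and has the disjoint $k$-disks property. These properties characterize $\mu^k$ among compacta of dimension $k$ [Be]. $\square$

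## 6. Thickening of families

Fix $n\ge0$.

**Definition 6.1.** A *family* over a compact semialgebraic set $S$ is a compact semialgebraic set $E$ with a locally $n$-soft semialgebraic map $E\to S$. Given a Hurewicz fibration $\Pi\to S$, a *family in $\Pi$* is a family with a continuous fiberwise map $\varphi\colon E\to\Pi$. Two such families are *concordant* if they are the ends of a family in $\Pi\times I\to S\times I$.

Concordances can be glued end to end, and a fiberwise homotopy of $\varphi$ is a concordance.

Let $S$ and $G$ be closed Nash manifolds, where $G$ may be a point, and put $A=S\times G$. Choose $r>0$ so small that the Euclidean balls of radius at most $r$, centered on $S$ or on $G$, cut out disks in these manifolds. Let $E$ be a family over $S$, and let $\rho\colon E\to A$ be fiberwise and semialgebraic. For $t\in I$ put
$$E^N_t=\{(e,a_1,\dots,a_N)\in E\times A^N:\operatorname{dist}(a_{i-1},a_i)\le tr\text{ for all }i\},\qquad a_0=\rho(e).$$
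Extend $\rho$ by $\rho(e,a_1,\dots,a_N)=a_N$. We call $E^N=E^N_1$ a *thickening* of $E$. The constant chains form $E^N_0=E$.

**Lemma 6.2.** (a) *The sets $E^N_t$ form a concordance from $(E,\rho)$ to $(E^N,\rho)$. Both $E^N$ and the whole concordance strongly deformation retract onto $E$.*

(b) *Let $\alpha\colon Z\to E$, and let $H\colon Z\times I\to A$ start at $\rho\alpha$. For large $N$, the homotopy $H$ lifts through $\rho$ to a homotopy of $\alpha$ in $E^N$. The lift is stationary at every point where $H$ is, and it is semialgebraic if $\alpha$ and $H$ are.*

*Proof.* For either manifold, the set $\{(a,b,t):|a-b|\le tr\}$ is a bundle of cones on disks. Its projections to $(a,t)$ and to $(b,t)$ are locally $n$-soft. The chains in $S$ are added one link at a time by pullback and composition. The chains in $G$ are then added by pullback. Shrinking the disks gives the deformation retractions. This proves (a).

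For (b), put $\alpha_s(z)=\big(\alpha(z),H(z,s/N),H(z,2s/N),\dots,H(z,s)\big)$. $\square$

**Proposition 6.3.** *Let $\Pi\to S$ be a Hurewicz fibration over a closed Nash manifold, with $\Pi$ homotopy equivalent to a finite complex. A family $(E,\varphi)$ in $\Pi$ with $\varphi$ $n$-connected is concordant to a family $(E',\varphi')$ with $\varphi'$ a homotopy equivalence.*

*Proof.* By cell trading, as in 4.4, $\varphi$ extends to a homotopy equivalence after attaching finitely many cells of dimension at least $n+1$ to $E$. So it suffices to realize one such attachment, up to homotopy equivalence, by a concordance.

Let $a\colon S^{j-1}\to E$ be the attaching map, where $j\ge n+1$, and let $b\colon B^j\to\Pi$ extend $\varphi a$. We thicken with $G$ a point. By 6.2(a) and homotopy lifting, $\varphi$ extends fiberwise over the thickening concordance.

The projection of $b$ contracts the projection of $a$ radially to a point $y_0\in S$. Lift this contraction by 6.2(b), and add its track to $b$ as a collar. Now $a$ maps into the fiber of some $E^N$ over $y_0$.

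The projection of the new $b$ runs out along each radius and retraces it. It is therefore null-homotopic relative to $S^{j-1}$, and we may deform $b$ into $\Pi_{y_0}$. We may also take $a$ semialgebraic.

Let $O=\{y\in S:|y-y_0|\le r\}$. The formula $\bar a(y,z)=(a(z),y)$ defines a fiberwise map $O\times S^{j-1}\to E^{N+1}$. By homotopy lifting, $\varphi\bar a$ and $b$ together extend to a fiberwise map $O\times B^j\to\Pi$. Put
$$T_t=\{(y,z)\in O\times B^j:|z|\ge1-t(1-|y-y_0|/r)\}.$$
These sets form a pullback of $\{(\tau,z)\in I\times B^j:|z|\ge\tau\}\to I$. That map is open and its fibers are equi-$\mathrm{LC}^{j-2}$, so it is locally $n$-soft.

For $t=0$, and also over $\partial O$, the fibers of $T_t$ are just $S^{j-1}$. By 3.1, the spaces $E^{N+1}\cup_{\bar a}T_t$ therefore form a concordance in $\Pi$ starting at $E^{N+1}$. Shrinking $O$ to $y_0$ shows that $(T_1,O\times S^{j-1})$ is homotopy equivalent to $(B^j,S^{j-1})$. So the other end realizes the given attachment. $\square$

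## 7. Soft models of fibrations. Proof of Theorem 1.1

The next proposition explains why no $K$-theoretic obstruction appears. The difference between two equivalent families can be pushed into high dimensions, where it can be removed.

**Proposition 7.1.** *Let $S,G$ be closed Nash manifolds and $A=S\times G$. Every family $(E,\rho)$ in $A\to S$ with $\rho$ $n$-connected is concordant to $(A,\mathrm{id})$.*

*Proof.* By 6.3 we may assume that $\rho$ is a homotopy equivalence, and we may take it semialgebraic. Apply 6.2(b) to a semialgebraic homotopy inverse. We obtain a thickening $Z$ of $E$ for which $\rho\colon Z\to A$ has a semialgebraic section. Identify $A$ with the image of this section.

There is a semialgebraic strong deformation retraction $\theta$ of $Z$ onto $A$. Follow $\theta$ by the reverse of $\rho\theta$. This gives a homotopy from $\mathrm{id}_Z$ to $\rho$, relative to $A$. Its image under $\rho$ is a homotopy followed by its reverse, and so contracts to the stationary homotopy relative to $A\times I\cup Z\times\partial I$.

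Lift this contraction by 6.2(b). We obtain a semialgebraic homotopy $h_s\colon Z\to Z^N$ with
$$h_0=\text{inclusion},\qquad h_1=\rho,\qquad h_s|A=\mathrm{id},\qquad\rho h_s=\rho.\tag{7.1}$$

Call a family over $S$ *based* if it contains $A$ and is equipped with a fiberwise semialgebraic retraction onto $A$. Write $U\approx U'$ if $U$ and $U'$ are the ends of a based family over $S\times I$. This implies concordance in $A$.

Put $U\vee U'=U\cup_AU'$. For a pointed polyhedron $T$, form $U\wedge T$ from $U\times T$ by collapsing $A\times T\cup U\times\{*\}$ onto $A$, using the projection and the retraction. By 3.1 these are based families. The same constructions apply over $S\times I$, so they preserve $\approx$. They satisfy the usual identities for wedges and smash products.

We may also let $T$ vary in a pointed family over $I$. The intervals $[0,t]$ form such a family. So do the $2n$-spheres of radius $t$ through the base point, because $S^{2n}$ is $(n-1)$-connected. Hence
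$$Z\wedge I\approx A,\qquad Z\wedge S^{2n}\approx A.\tag{7.2}$$

Regard $Z$ as the end $Z\times\{1\}$ of $Z\wedge I$. Then
$$A\approx Z\wedge I\approx Z^N\cup_{h_0}(Z\wedge I)\approx Z^N\cup_{h_1}(Z\wedge I)=Z^N\vee(Z\wedge S^1)\approx Z\vee(Z\wedge S^1).$$
The second and last relations use the concordance $Z^N_t$. The third uses $h_s$ as a varying attaching map, and is a based family by 3.1 and (7.1).

Put $Z_i=Z\wedge S^i$. Smashing the last display with $S^i$ gives $Z_i\vee Z_{i+1}\approx A$ for every $i\ge0$. Therefore
$$Z_i\approx Z_i\vee Z_{i+1}\vee Z_{i+2}\approx Z_{i+2}.$$
By (7.2), $Z=Z_0\approx Z_{2n}\approx A$. $\square$

**Lemma 7.2.** *For each ANR $Y$ and each $l$ there are a closed Nash manifold $M$ of dimension at least $l$ and $l$-connected maps $\iota\colon Y\to M$ and $r\colon M\to Y$ with $r\iota\simeq\mathrm{id}$.*

*Proof.* By 2.4, $Y$ is homotopy equivalent to a polyhedron. Embed this polyhedron in a Euclidean space with large codimension, and take the double of a smooth regular neighborhood. $\square$

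**Proposition 7.3.** *Let $\Pi\to M$ be a Hurewicz fibration over a closed Nash manifold, with fibers of type $F_n$. There is a family $(E,\varphi)$ in $\Pi$ with $\varphi$ $n$-connected.*

*Proof.* Triangulate $M$ semialgebraically. We build the family simplex by simplex, keeping $\varphi$ $n$-connected on every fiber. Over a vertex, take a finite $n$-skeleton of the fiber.

Suppose that the family is defined over the boundary of a simplex $\sigma$, and identify this boundary with a round sphere $S$. Over $\sigma$, the fibration is fiber homotopy equivalent to $\sigma\times F$, where $F$ is a CW complex with finite $n$-skeleton. After inserting a fiberwise homotopy over a collar, we have a family $E$ over $S$ and a map $g\colon E\to F$ which is $n$-connected on the fibers. We must extend both over $\sigma$. By 3.2, any extension will again be $n$-connected on the fibers.

Choose a point $s$ in each component of $S$. Let $F_0$ be a finite subcomplex containing $F^{(n)}$ and $g(E)$. In the mapping cylinder of a cellular approximation of $E_s\to F$, the $n$-skeleton relative to $E_s$ is finite and can be deformed into $E_s$. These deformations involve only a finite subcomplex $F_1\supset F_0$. Since $F_1$ has the same $n$-skeleton as $F$, the maps $E_s\to F_1$ are $n$-connected.

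By Lemma 7.2 applied to $F_1$, the map $g$ factors up to homotopy as $E\to G\to F$. Here $G$ is a closed Nash manifold and the maps $E_s\to G$ are $n$-connected. By 3.2, the map $E\to S\times G$ is $n$-connected.

Place this homotopy, and then the concordance of Proposition 7.1, over further collars of $S$. Over the remaining ball $B$ place $B\times G$. Composing with $G\to F$ gives the required extension. $\square$

*Proof of Theorem 1.1.* Necessity is Proposition 3.3. For sufficiency, take $M,\iota,r$ from Lemma 7.2 with $l=2n+3$. The homotopy fiber of $f$ maps to that of $\iota f$ by an $(n+1)$-connected map. So the latter is also of type $F_n$.

Let $\Pi\to M$ be the mapping path fibration of $\iota f$. Its total space is homotopy equivalent to $X$, and hence to a finite complex. By 7.3 and 6.3 there is a family $p\colon E\to M$ with a fiberwise map $E\to\Pi$ which is a homotopy equivalence. Thus there is a homotopy equivalence $u\colon X\to E$ with $pu\simeq\iota f$.

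Both $X$ and $M$ have the disjoint $(n+1)$-disks property, and both $u$ and $r$ are $(n+1)$-connected. By Theorem 1.2 with $k=n+1$, they are homotopic to $n$-soft maps $u'$ and $r'$. The composition $r'pu'$ is locally $n$-soft, and it is homotopic to $r\iota f\simeq f$.

Finally, by 3.2 the fibers of a locally $n$-soft map are $(n-1)$-connected exactly when its homotopy fiber is. The last assertion now follows from Theorem 2.1. $\square$

*Proof of Corollary 1.3.* In the first case the homotopy fiber is contractible. In the second it fibers over $X$ with fiber $\Omega Y$. This loop space has the homotopy type of a complex with finite skeleta, and hence so does the homotopy fiber. In the third case the homotopy fiber is a $K(\ker f_*,1)$. $\square$

## 8. Epilogue

For a map $g\colon E\to B$ and an integral Čech class $\alpha\in\check H^j(E)$, let the *support* of $\alpha$ be the set of $y\in B$ with $\alpha|E_y\ne0$. It is closed. If $\dim E\le j$, every $j$-dimensional class on a closed subset extends over $E$. This gives the following observation.

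$(*)$ If $\dim E\le j$, $\check H^j(E_y)\ne0$ and $y'\ne y$, then some support contains $y$ but not $y'$.

*The dimension bound.* Every map $S^{2n+1}\to Q$ satisfies the homotopy conditions of Theorem 1.1. Nevertheless, the conclusion fails.

**Proposition 8.1.** *For $n\ge1$ there is no locally $n$-soft map $g\colon S^{2n+1}\to Q$.*

*Proof.* By 3.2 and 2.1 such a map would be $n$-soft. Let $\Sigma\subset Q$ be an $(n+1)$-sphere which is a $Z$-set. As in 4.2, $E=g^{-1}(\Sigma)$ is a $Z_n$-set, so $\dim E\le n$.

By 2.1, each fiber $E_y$ maps into all nearby fibers by maps close to its inclusion in $E$. Hence supports of classes in $\check H^n(E)$ are open as well as closed. Since $\Sigma$ is connected, $(*)$ gives $\check H^n(E_y)=0$ for all $y$.

The fibers are also $(n-1)$-connected and $\mathrm{LC}^{n-1}$, so they are acyclic. The Vietoris–Begle theorem now gives $\check H^{n+1}(E)\ne0$, a contradiction. $\square$

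*The uniqueness problem.* In [ACR], a Dranishnikov resolution is defined to be a $k$-conservatively soft map, strongly $k$-universal with respect to compacta, which is a $\mathrm{UV}^{k-1}$-divider of Chigogidze's resolution. Problem 8.2 there asks whether any two such maps $\mu^k\to Q$ differ by a homeomorphism of $\mu^k$. The class is closed under composition with homeomorphisms of $Q$, so the next result gives a negative answer. It also shows that adding further topological conditions to the definition cannot restore uniqueness.

**Proposition 8.2.** *Let $k\ge1$, and let $d\colon\mu^k\to Q$ be a Dranishnikov resolution. The maps $hd$, where $h$ is a homeomorphism of $Q$, fall into continuum many classes up to homeomorphisms of $\mu^k$.*

*Proof.* By strong universality, a fiber contains a copy of $S^k$, and so has nonzero $\check H^k$. By $(*)$, some class has a support $B$ different from $\emptyset$ and $Q$. The group $\check H^k(\mu^k)$ is countable. So the set of all supports is a countable invariant of the map, and for $hd$ it contains $h(B)$.

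Take $y\notin B$ and an isotopy $h_t$ of $Q$ with $h_0=\mathrm{id}$ and $y\in h_1(B)$. The function $\operatorname{dist}(y,h_t(B))$ takes continuum many values, so there are continuum many sets $h_t(B)$. Each class of maps accounts for only countably many of them. $\square$

*Open questions.* Theorem 1.1 and Proposition 8.1 leave one dimension undecided.

**Problem 8.3.** *For $n\ge1$, is there an $n$-soft map of $S^{2n+2}$ onto $Q$?*

Theorem 1.2 has an approximation form, whereas Theorem 1.1 concerns only homotopy classes.

**Problem 8.4.** *Which maps of a manifold of dimension at least $2n+3$ into an ANR are uniform limits of locally $n$-soft maps?*

## References

[ACR] S. M. Ageev, M. Cencelj and D. Repovš, *Preserving Z-sets by Dranishnikov's resolution*, Topology Appl. **156** (2009), 2175–2188. Numbering follows arXiv:0803.4126.

[ARS] S. M. Ageev, D. Repovš and E. V. Shchepin, *On the softness of the Dranishnikov resolution*, Proc. Steklov Inst. Math. **212** (1996), 3–27.

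[Be] M. Bestvina, *Characterizing k-dimensional universal Menger compacta*, Mem. Amer. Math. Soc. **71** (1988), no. 380.

[BCR] J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.

[Br] G. W. Brumfiel, *Quotient spaces for semialgebraic equivalence relations*, Math. Z. **195** (1987), 69–78.

[BFM] J. Bryant, S. Ferry and W. Mio, *$UV^k$-mappings on homology manifolds*, Algebr. Geom. Topol. **13** (2013), 2141–2170.

[Ch] T. A. Chapman, *Lectures on Hilbert Cube Manifolds*, CBMS Regional Conf. Ser. **28**, Amer. Math. Soc., 1976.

[CF] T. A. Chapman and S. Ferry, *Fibering Hilbert cube manifolds over ANRs*, Compositio Math. **36** (1978), 7–35.

[Ce] A. V. Chernavskii, *A generalization of Keldysh's construction of a monotone map of a cube onto a cube of higher dimension*, Russian Math. Surveys **40**:4 (1985), 165–167.

[DK] H. Delfs and M. Knebusch, *Locally Semialgebraic Spaces*, Lecture Notes in Math. **1173**, Springer, 1985.

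[Dr] A. N. Dranishnikov, *Universal Menger compacta and universal mappings*, Mat. Sbornik **129** (1986), 121–139.

[Fa] F. T. Farrell, *The obstruction to fibering a manifold over a circle*, Indiana Univ. Math. J. **21** (1971), 315–346.

[La] R. C. Lacher, *Cell-like mappings and their generalizations*, Bull. Amer. Math. Soc. **83** (1977), 495–552.

[Lt] F. Latour, *Existence de 1-formes fermées non singulières dans une classe de cohomologie de de Rham*, Publ. Math. IHÉS **80** (1994), 135–194.

[Mi] E. Michael, *Continuous selections. II*, Ann. of Math. **64** (1956), 562–580.

[W1] J. J. Walsh, *Monotone and open mappings on manifolds. I*, Trans. Amer. Math. Soc. **209** (1975), 419–432.

[W2] J. J. Walsh, *Monotone and open mappings onto ANR's*, Proc. Amer. Math. Soc. **60** (1976), 286–288.
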